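\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\UDG}{\mathrm{UDG}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{Symmetric Connectivity with Arbitrarily Narrow Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a finite planar point set whose unit disk graph is connected. Each point is to receive one directional antenna of angle $\alpha$ and range $r$, and two points communicate when each covers the other. Aschner, Katz and Morgenstern proved that for $\alpha=\pi/2$ a constant range suffices to make the communication graph a constant-ratio hop spanner of the unit disk graph. We prove the same for every $\alpha\ge\pi/3$. This is the whole possible range of angles, since below $\pi/3$ some sets cannot be connected at all.

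We also show that the obstruction at $\pi/3$ is confined to sets of small diameter. There is an absolute constant $c$ such that, for every $0<\alpha\le\pi/3$, every $P$ of diameter at least $c/\alpha^2$ can be oriented with range $c/\alpha^2$ and hop ratio $O(1/\alpha)$. All three bounds are tight up to constant factors. The diameter and the range must be at least $(1-o(1))/\alpha^2$ even for connectivity alone, and range $O(1/\alpha^2)$ can force hop ratio $\Omega(1/\alpha)$.
\end{abstract}

\section{Introduction}

Consider a finite set $P$ of transceivers in the plane. A \emph{directional antenna} of angle $\alpha$ and range $r$ at $p\in P$ covers a closed circular sector with apex $p$, angle $\alpha$ and radius $r$. We are free to choose its \emph{orientation}, the direction of the sector's bisector. Once all orientations are chosen, the \emph{symmetric communication graph} (SCG) joins every two points that cover each other.

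With omni-directional antennas of range $1$ one obtains instead the \emph{unit disk graph} $\UDG(P)$, whose edges are the pairs at distance at most $1$. An SCG has \emph{hop ratio} at most $t$ if it connects the endpoints of each edge of $\UDG(P)$ by a path of at most $t$ edges. Narrow antennas save energy and cause less interference, so it is natural to ask how narrow they can be made.

\begin{problem}\label{prob}
Suppose that $\UDG(P)$ is connected. For which angles $\alpha$ can one always obtain a connected SCG whose range and hop ratio are bounded independently of $P$? How do these bounds depend on $\alpha$?
\end{problem}

\paragraph{Related work.}
Carmi et al.~\cite{CKLR} showed that, with unbounded range, every point set has a connected SCG for $\alpha=\pi/3$, and that this fails for every smaller angle. (The vertices of an equilateral triangle are a counterexample.) Ackerman et al.~\cite{AGP} gave a construction for $\alpha=\pi/3$ whose graph has diameter at most $4$. These constructions do not control the range.

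Aschner, Katz and Morgenstern~\cite{AKM} solved Problem~\ref{prob} for $\alpha=\pi/2$, with range $14\sqrt2$ and hop ratio $8$. Aschner and Katz~\cite{AK} obtained range $7$ and hop ratio $6$ for $\alpha=2\pi/3$. Further bounds for angles of at least $\pi/2$ appear in~\cite{Dobrev,Tran}. The constructions of~\cite{AKM,AK} rest on a small connected group of antennas that covers the whole plane, and such groups need not exist when $\alpha<\pi/2$~\cite{AKM}. To the best of our knowledge, no bound on the range that is independent of $P$ was known for any $\alpha<\pi/2$, even for connectivity alone.

The related problem of minimizing the total length of a bounded-angle spanning tree has constant-factor approximations for $\alpha\ge\pi/2$~\cite{AK,AsK,BDM}. For $\alpha<\pi/2$, such a tree may have to be $\Omega(|P|)$ times longer than a minimum spanning tree (see~\cite{AKM} and the discussion in~\cite{AsK}). In the asymmetric model, where one-sided coverage already gives a directed edge, Bose et al.~\cite{Bose} obtained bounded range and hop ratio for every $\alpha>0$. From~\cite{Bose,AKM} we take the general plan of laying a grid, orienting a few hub points in each region, and pointing all other antennas at hubs.

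\paragraph{Our results.}
In Section~\ref{sec:replace} we prove that range and hop ratio $O(1)$ can be achieved for all $P$ exactly when $\alpha\ge\pi/3$ (Theorem~\ref{thm:sixty}). We deduce this from a result for arbitrarily small angles (Theorem~\ref{thm:main}): if the Euclidean diameter of $P$ is at least $c/\alpha^2$, then range $c/\alpha^2$ and hop ratio $O(1/\alpha)$ suffice. In Section~\ref{sec:lower} we prove matching lower bounds on the diameter and the range (Theorem~\ref{thm:lowrange}), and on the hop ratio at that range (Theorem~\ref{thm:lowhop}). Our constants are large, and we do not improve the numerical bounds known for $\alpha\ge\pi/2$.

The construction replaces the plane-covering group by a \emph{lighthouse}, a cyclic sequence of $O(1/\alpha)$ antennas whose orientations turn slowly (Section~\ref{sec:light}). These antennas need not cover one another. They are linked through distant points, as a path of $\UDG(P)$ passes from one beam to the next. Section~\ref{sec:districts} shows that there are enough points to play all of these roles.

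\section{Lighthouses}\label{sec:light}

\paragraph{Notation.}
Throughout Sections~\ref{sec:light}--\ref{sec:replace}, $0<\alpha\le\pi/3$ and $\UDG(P)$ is connected. Let $k$ be a large absolute integer constant, to be fixed in Lemma~\ref{lem:realize}, and put
\[
N=\lceil 100/\alpha\rceil,\qquad \delta=2\pi/N,\qquad J=4kN,\qquad \sigma=2NJ,\qquad r=500\sigma .
\]
Then $6\delta<\alpha/2$ and $r=\Theta(k/\alpha^2)$. Until $k$ is fixed, the constants hidden in $O(\cdot)$ are independent of $k$, as well as of $\alpha$ and $P$. We write $\|i\|$ for the distance from an integer $i$ to the nearest multiple of $N$.

We assume that $\diam(P)\ge200\sigma$. Hence, from every $p\in P$ there is a simple path in $\UDG(P)$ that reaches distance $100\sigma$ from $p$. Along it, the distance from $p$ changes by at most $1$ per step. We also use the following fact about vectors $u\neq0$ and $v$:
\begin{equation}\label{eq:angle}
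|u-v|\le\eta|u| \text{ and } \eta\le 1/2 \quad\Longrightarrow\quad \angle(u,v)\le\arcsin\eta\le2\eta .
\end{equation}

For $z\in P$, fix a simple path $z=w_0,w_1,\dots,w_{kN}$ in $\UDG(P)$, and define
\[
a_i=w_{k\|i\|},\qquad Q_i(z)=\{w_j : k\|i\|\le j<k\|i\|+k\}\qquad (i\in\mathbb Z).
\]
The $i$th antenna of a lighthouse at $z$ will stand at some point of $Q_i(z)$ and have orientation $i\delta$. Each $Q_i(z)$ consists of $k$ points within distance $kN$ of $z$, and no point lies in more than two of $Q_0(z),\dots,Q_{N-1}(z)$. Although the antennas are spread over distance up to $kN$, consecutive ones are close to each other. This lets them act like a single rotating antenna already at distance $O(kN)$.

\begin{lemma}\label{lem:bearing}
One can assign to each point $q$ with $|qz|\ge J/2$ a \emph{bearing} $\iota_z(q)\in\mathbb Z_N$, so that for all such points $q,q'$:
\begin{itemize}
\item[(i)] If $|qq'|\le|qz|/(2N)$, then $\|\iota_z(q)-\iota_z(q')\|\le1$.
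\item[(ii)] If $\|i-\iota_z(q)\|\le2$ and $a\in Q_i(z)$, then $q-a$ makes an angle of at most $5\delta$ with the direction $i\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|a_iz|\le kN\le|qz|/2$, so $|qa_i|\ge|qz|/2\ge kN$. Choose a real argument $\psi$ of the vector $q-z$. By~\eqref{eq:angle}, $q-a_i$ has an argument $\psi_i$ within $\pi/6$ of $\psi$. Since $|a_ia_{i+1}|\le k$, we also get $|\psi_{i+1}-\psi_i|\le2/N<\delta/2$. Therefore the function
\[
g_q(i)=\psi_i-i\delta
\]
decreases at each step by an amount between $\delta/2$ and $3\delta/2$, and $g_q(i+N)=g_q(i)-2\pi$. Let $j$ be the largest integer with $g_q(j)\ge0$, and set $\iota_z(q)=j\bmod N$. This does not depend on the choice of $\psi$.

(i) Choose the argument of $q'-z$ that is nearest to $\psi$. As $|qq'|\le|qa_i|/N$, fact~\eqref{eq:angle} gives $|g_{q'}(i)-g_q(i)|\le2/N<\delta/2$ for all $i$. Now $g_q(j-1)\ge\delta/2$ and $g_q(j+2)<-\delta/2$, so $g_{q'}(j-1)>0>g_{q'}(j+2)$.

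(ii) We may assume that $|i-j|\le2$. Since $0\le g_q(j)<3\delta/2$, we have $|g_q(i)|\le9\delta/2$. Replacing $a_i$ by $a$ moves it by at most $k$, which changes the direction to $q$ by less than $\delta/2$.
\end{proof}

\section{Placing the lighthouses}\label{sec:districts}

We shall twice use the following form of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $(X_j)$ be a finite family of nonempty finite sets, and let $m$ be a positive integer. Suppose that the \emph{load} $\sum_{j:\,x\in X_j}1/|X_j|$ of every element $x$ is at most $m$. Then one can pick an element from each $X_j$, so that no element is picked more than $m$ times.
\end{lemma}

\begin{proof}
For any index set $I$ we have $|I|=\sum_{j\in I}\sum_{x\in X_j}1/|X_j|\le m\,|\bigcup_{j\in I}X_j|$. Apply Hall's theorem with $m$ copies of each element.
\end{proof}

\subsection{Districts}

Partition the plane into semi-open square \emph{cells} of side $\sigma$. For a cell $S$, let $S^+$ be the union of $S$ and its eight neighbors. Join two points of $P\cap S^+$ if their distance is at most $J$. Each connected component of this graph that contains a point of $S$ is a \emph{district} of $S$.

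A district has diameter less than $5\sigma$. Distinct districts of the same cell are more than $J$ apart, while districts of different cells may overlap. For $p\in P$, let $D(p)$ be the district of $p$'s own cell that contains $p$. Since $S^+$ contains the disk of radius $\sigma$ around any point of $S$,
\begin{equation}\label{eq:D}
\text{$D(p)$ contains each $q\in P$ that is within distance $J$, or within $\sigma$ hops in $\UDG(P)$, of $p$.}
\end{equation}

For each district $A$ of a cell $S$, fix a path in $\UDG(P)$ that starts in $A\cap S$ and stops as soon as it is at distance at least $\sigma/2$ from its start. We call it the \emph{spine} of $A$. The lighthouse of $A$ will stand at a point $z_A$ of the spine. Since $\sigma/2+1+J\le\sigma$,
\begin{equation}\label{eq:ball}
\text{$A$ contains each point of $P$ within distance $J$ of $z_A$.}
\end{equation}

A lighthouse draws most heavily on the points near it, so we need to keep the lighthouses spread out.

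\begin{lemma}\label{lem:spread}
The points $z_A$ can be chosen so that, for every point $x$ in the plane,
\[
\sum_{A:\ |xz_A|\le r}\frac1{\max\{J,|xz_A|\}}=O(1/J).
\]
\end{lemma}

\begin{proof}
Put $\mu=\sqrt{2N}$ and $s=\mu J$, so that $\sigma=\mu s$ and $\mu>13$. Partition the plane into square \emph{tiles} of side $s$. For each integer $0\le j\le\mu/6$, a spine has a point whose distance from its start lies in $[3js,3js+1]$. These points lie in different tiles, so every spine meets at least $\mu/6$ tiles.

Next we show that a tile $T$ meets $O(\mu)$ spines. Only $O(1)$ cells have districts that meet $T$, so consider the districts of one cell. If a spine meets $T$ at $y$, then one of its ends is at distance at least $\sigma/4\ge s$ from $y$. Thus, for each integer $0\le j\le\mu/2$, it has a point whose distance from $y$ lies in $[2jJ,2jJ+1]$. We obtain at least $\mu/2$ points from each spine. All these points, over all the spines considered, are pairwise at least $J$ apart and lie within distance $s+1$ of $T$. By an area argument there are $O(\mu^2)$ of them, and hence there are $O(\mu)$ spines.

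By Lemma~\ref{lem:hall}, we can choose the points $z_A$ so that each tile receives $O(1)$ of them, counted with multiplicity. Then $O(j+1)$ of them have distance from $x$ in $[js,(j+1)s)$. The sum is therefore at most
\[
O(1/J)+\sum_{1\le j\le500\mu}\frac{O(j)}{js}=O(1/J+\mu/s)=O(1/J).\qedhere
\]
\end{proof}

We fix such a choice and write $\iota_A$ for $\iota_{z_A}$. Two districts are \emph{far} if the distance between them is at least $\sigma$.

\subsection{Beams and relays}

For each district $A$ and each $i\in\mathbb Z_N$ we define two \emph{tasks}: the \emph{beam} $(A,i)$, with orientation $i\delta$, and the \emph{relay} $(A,i)$, with orientation $i\delta+\pi$. Only some of the tasks will be activated. Each active task will be given to its own point of $P$, with which we then identify it. For far districts $A,B$, let $b(A,B)$ denote the beam $(A,\iota_A(z_B))$.

A \emph{route for $A$} is a sequence $q_0,\dots,q_l$ of points of $P$ such that
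\[
J\le|q_jz_A|\le450\sigma\quad(0\le j\le l),\qquad |q_jq_{j+1}|\le\frac{|q_jz_A|}{2N}\quad(0\le j<l).
\]
In particular, steps of length at most $1$ are always allowed, and steps of length at most $J$ are allowed inside a district that is far from $A$. To \emph{sweep} the route is to activate, for each $j$, the beam and the relay $(A,\iota_A(q_j))$. The point $q_j$ at which a relay is activated for the first time is its \emph{site}.

\begin{lemma}\label{lem:realize}
If $k$ is a sufficiently large absolute constant, then after any finite collection of routes has been swept, the active tasks can be given to distinct points of $P$ so that, with angle $\alpha$ and range $r$:
\begin{itemize}
\item[(i)] Each beam of $A$ is within distance $J$ of $z_A$, and each relay is within distance $J$ of its site.
\item[(ii)] Any two tasks activated by the same route are at most $2N$ hops apart in the SCG.
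\item[(iii)] If $A,B$ are far and $b(A,B)$, $b(B,A)$ are active, and $|z_Az_B|\le450\sigma$, then these two beams are adjacent.
\item[(iv)] A point $q$ without a task that lies on a swept route for $A$ can be oriented so that it is adjacent to the beam $(A,\iota_A(q))$.
\end{itemize}
\end{lemma}

\begin{proof}
We give each active task a set of candidates. The candidates for the beam $(A,i)$ are the points of $Q_i(z_A)$. The candidates for a relay $(A,j)$ with site $y$ are the first $\lfloor|yz_A|/(1000N)\rfloor+1$ vertices of a simple path in $\UDG(P)$ that starts at $y$. Such a candidate $x$ satisfies
\[
|xy|\le\frac{|yz_A|}{1000N}\le J,\qquad \frac{|yz_A|}{2}\le|xz_A|\le2|yz_A|,\qquad \|\iota_A(x)-j\|\le1,
\]
where the last inequality is Lemma~\ref{lem:bearing}(i). So (i) holds for any choice of candidates.

We bound the load of a point $x$. It is a candidate for at most two beams of $A$, and only if $|xz_A|\le J$. By Lemma~\ref{lem:spread} there are $O(1)$ such districts $A$, so the beams contribute $O(1/k)$. Also, $x$ is a candidate for at most three relays of $A$, and only if $|xz_A|\le r$. Each of these relays has at least $\max\{J,|xz_A|\}/(2000N)$ candidates. By Lemma~\ref{lem:spread}, the relays contribute $O(N/J)=O(1/k)$. We fix $k$ so that the total is at most $1$. Lemma~\ref{lem:hall} now gives the tasks to distinct candidates.

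All pairs in the rest of the proof are at distance at most $450\sigma+2J<r$, so only angles need to be checked.

(ii) Let $x$ be the relay $(A,j)$, and let $a$ be an active beam $(A,i)$ with $\|i-j\|\le1$. Then $\|i-\iota_A(x)\|\le2$. By Lemma~\ref{lem:bearing}(ii), $x-a$ is within $5\delta$ of the direction $i\delta$, and so $a-x$ is within $6\delta$ of the direction $j\delta+\pi$. Since $6\delta<\alpha/2$, the points $a$ and $x$ are adjacent. By Lemma~\ref{lem:bearing}(i), the bearings along a route form a cyclic interval of $\mathbb Z_N$. Consecutive beams in this interval have a common neighbor, and each relay is adjacent to its own beam. This proves (ii).

(iii) Let $a'$ be the point holding $b(B,A)$. Then $|a'z_B|\le J\le|z_Az_B|/(2N)$, so $\|\iota_A(a')-\iota_A(z_B)\|\le1$. By Lemma~\ref{lem:bearing}(ii), $b(A,B)$ covers $a'$. The other direction is symmetric.

(iv) Give $q$ the orientation $\iota_A(q)\delta+\pi$ and apply Lemma~\ref{lem:bearing}(ii).
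\end{proof}

\section{Replacing omni-directional antennas with narrow antennas}\label{sec:replace}

It remains to choose the routes. For each $p\in P$, fix a path $\Pi_p$ in $\UDG(P)$ that starts at $p$ and stops as soon as it is at distance at least $100\sigma$ from $p$. Let $\D(p)$ be the set of districts that meet $\Pi_p$. It includes every district that contains $p$.

\begin{lemma}\label{lem:far}
Given $p\in P$ and at most five districts, some district in $\D(p)$ is far from all of them.
\end{lemma}

\begin{proof}
The points within distance $6\sigma$ of a given district have distances from $p$ in an interval of length $17\sigma$. Removing five such intervals from $[0,100\sigma]$ leaves an interval of length more than $2\sigma$. Hence some $y\in\Pi_p$ is at distance more than $6\sigma$ from all the given districts, and $D(y)$ is as required.
\end{proof}

A triple $(A,B,C)$ of pairwise far districts is \emph{admissible for $(p,q)$} if
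\[
A\in\D(p)\cap\D(q),\qquad B\in\D(p),\qquad C\in\D(q).
\]
We allow $p=q$. Its \emph{territory} is the set $\Pi_p\cup\Pi_q\cup A\cup B\cup C$. All districts in $\D(p)$ lie within distance $106\sigma$ of $p$, and likewise for $q$. So the territory has diameter at most $424\sigma$.

We would like each lighthouse of the triple to watch a point travel between the other two. This can fail for one of them, because every path between the other two may pass too close to it. The next lemma says that it cannot fail for two.

\begin{lemma}\label{lem:triple}
For at least two of the three districts of an admissible triple, there is a route for that district which lies in the territory and connects the lighthouses of the other two.
\end{lemma}

\begin{proof}
Let $H$ be the graph on the territory that consists of the edges of $\Pi_p$ and $\Pi_q$, and of all pairs at distance at most $J$ inside $A$, inside $B$, or inside $C$. Then $H$ is connected.

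Take a path in $H$ from $A$ to $B\cup C$ with the fewest edges. By renaming $B$ and $C$, assume that it ends in $B$. Its inner vertices lie outside $A\cup B\cup C$, so all its edges have length at most $1$. It avoids $C$, so by~\eqref{eq:ball} it stays at distance more than $J$ from $z_C$. Extend it inside $A$ to $z_A$, and inside $B$ to $z_B$, by steps of length at most $J$. As $A$ and $B$ are far from $C$, the result is a route for $C$.

Now take a path in $H$ from $C$ to $A\cup B$ with the fewest edges. It ends in one of $A,B$, and in the same way it yields a route for the other.
\end{proof}

We now describe the construction. For every $p,q\in P$ and every triple that is admissible for $(p,q)$, we sweep eight routes:
\begin{itemize}
\item two routes given by Lemma~\ref{lem:triple};
\item for each of the six ordered pairs $X,Y$ of distinct districts of the triple, a route for $X$ that stays in $Y$ and visits all points of $Y$.
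\end{itemize}
We then assign the tasks by Lemma~\ref{lem:realize}.

For each $p\in P$, choose $B_p\in\D(p)$ far from $D(p)$, and set $\home(p)=b(B_p,D(p))$. By Lemma~\ref{lem:far}, every far pair in $\D(p)$ extends to a triple that is admissible for $(p,p)$. So $\home(p)$ is active, and a route for $B_p$ through both $p$ and $z_{D(p)}$ has been swept. If $p$ has no task, we orient it by Lemma~\ref{lem:realize}(iv), using this route. Let $G$ be the resulting SCG, and let $d_G$ denote hop distance in $G$.

\begin{lemma}\label{lem:cluster}
The tasks activated by the eight routes of an admissible triple are pairwise at most $17N$ hops apart. They include $b(X,Y)$ for all distinct districts $X,Y$ of the triple.
\end{lemma}

\begin{proof}
The route for $X$ inside $Y$ visits $z_Y$, so it activates $b(X,Y)$. By Lemma~\ref{lem:realize}(iii), this beam is adjacent to $b(Y,X)$. Thus the six routes of the second kind form three connected groups, one for each unordered pair of districts. A route for $X$ from $z_Y$ to $z_Z$ activates both $b(X,Y)$ and $b(X,Z)$, so it links the groups of $\{X,Y\}$ and $\{X,Z\}$. Two such routes, for different districts $X$, link all three groups. By Lemma~\ref{lem:realize}(ii), all distances are at most $8\cdot2N+7\le17N$.
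\end{proof}

\begin{lemma}\label{lem:homes}
(i) If $A,B\in\D(p)$ are far, then $d_G(b(A,B),\home(p))=O(N)$.

\noindent(ii) If $\D(p)\cap\D(q)\ne\emptyset$, then $d_G(\home(p),\home(q))=O(N)$.
\end{lemma}

\begin{proof}
(i) Write $\home(p)=b(A',B')$. By Lemma~\ref{lem:far}, choose $E\in\D(p)$ far from $A,B,A',B'$, and then $F\in\D(p)$ far from these five districts. The triples
\[
(A,B,E),\qquad(A,E,F),\qquad(A',E,F),\qquad(A',B',E)
\]
are admissible for $(p,p)$. Consecutive ones share two districts, and hence a beam. Apply Lemma~\ref{lem:cluster} four times.

(ii) Take $A\in\D(p)\cap\D(q)$. Choose $B\in\D(p)$ far from $A$, and $C\in\D(q)$ far from $A$ and $B$. The triple $(A,B,C)$ is admissible for $(p,q)$, so $d_G(b(A,B),b(A,C))\le17N$. Now apply (i) to $p$ and to $q$.
\end{proof}

Points that hold tasks were oriented for the benefit of lighthouses elsewhere. We must check that they too are close to their homes.

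\begin{lemma}\label{lem:all}
For every $x\in P$, we have $d_G(x,\home(x))=O(N)$.
\end{lemma}

\begin{proof}
If $x$ has no task, then it is adjacent to a beam that was activated by the same route as $\home(x)$, and we are done.

Otherwise, consider the first route that activated the task of $x$. It belongs to a triple $(A,B,C)$ that is admissible for some $(p,q)$. By Lemmas~\ref{lem:cluster} and~\ref{lem:homes}, $x$ is within $O(N)$ hops of both $\home(p)$ and $\home(q)$.

By Lemma~\ref{lem:realize}(i), $x$ is within distance $J$ of a point $y$ of the territory, namely a lighthouse or a site. Every point of the territory lies in a district from $\D(p)\cup\D(q)$, so $\D(y)$ meets $\D(p)$ or $\D(q)$. Moreover, $x\in D(y)$ by~\eqref{eq:D}, so $\D(x)$ meets $\D(y)$. Two applications of Lemma~\ref{lem:homes}(ii) complete the proof.
\end{proof}

We can now state the main result. Let $d_U$ denote hop distance in $\UDG(P)$.

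\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $0<\alpha\le\pi/3$, and let $P$ be a finite planar set such that $\UDG(P)$ is connected and $\diam(P)\ge c/\alpha^2$. Then antennas of angle $\alpha$ and range $c/\alpha^2$ at the points of $P$ can be oriented so that the SCG $G$ is connected and
\[
d_G(p,q)\le c\left(\frac1\alpha+\alpha\, d_U(p,q)\right)\qquad\text{for all }p,q\in P.
\]
In particular, the hop ratio of $G$ is $O(1/\alpha)$.
\end{theorem}

\begin{proof}
For large enough $c$ we have $c/\alpha^2\ge r=500\sigma$, so the construction applies. If $d_U(p,q)\le\sigma$, then $q\in D(p)$ by~\eqref{eq:D}, so $\D(p)$ meets $\D(q)$. Lemmas~\ref{lem:homes}(ii) and~\ref{lem:all} then give $d_G(p,q)=O(N)$. For arbitrary $p,q$, cut a shortest path in $\UDG(P)$ into pieces of at most $\sigma$ edges. This gives $d_G(p,q)=O(N(1+d_U(p,q)/\sigma))$, where $N=\Theta(1/\alpha)$ and $\sigma=\Theta(1/\alpha^2)$.
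\end{proof}

\subsection{Sets of arbitrary diameter}

For sets of small diameter we use the following result of Ackerman, Gelander and Pinchasi~\cite[Theorem~1]{AGP}. Given points in general position, one can orient antennas of angle $\pi/3$ and unbounded range so that the SCG contains a path on three vertices, with every other vertex adjacent to one of the three. (Sets of at most two points are trivial.)

General position is not needed here. Take perturbations in general position that converge to $P$, and pass to a subsequence along which the graph is fixed and the orientations converge. The sectors are closed and the points are distinct, so all edges survive in the limit.

\begin{theorem}\label{thm:sixty}
There are absolute constants $r_0$ and $t_0$ such that, for every $\alpha\ge\pi/3$ and every finite planar set $P$ with $\UDG(P)$ connected, antennas of angle $\alpha$ and range $r_0$ can be oriented so that the SCG is connected and has hop ratio at most $t_0$. The statement is false for every $\alpha<\pi/3$.
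\end{theorem}

\begin{proof}
Widening the antennas destroys no edge, so assume that $\alpha=\pi/3$, and put $r_0=c/\alpha^2$. If $\diam(P)\ge r_0$, use Theorem~\ref{thm:main}. Otherwise the range is no restriction, and the result just quoted gives an SCG of diameter at most $4$. For $\alpha<\pi/3$, each vertex of a unit equilateral triangle covers at most one other vertex, so the SCG is disconnected~\cite{CKLR}.
\end{proof}

\begin{corollary}
Let $P$ be any finite planar set, and let $\lambda$ be the length of the longest edge of its minimum spanning tree. If $P$ has a connected SCG of angle $\alpha\le\pi/3$ for some range, then it has one of range $c\lambda/\alpha^2$. For every $\alpha\ge\pi/3$, the smallest range that allows a connected SCG lies between $\lambda$ and $r_0\lambda$.
\end{corollary}

\begin{proof}
Scale $P$ so that $\lambda=1$. Then $\UDG(P)$ is connected, and every connected graph on $P$ has an edge of length at least $1$. If $\diam(P)<c/\alpha^2$, then every SCG has only edges shorter than $c/\alpha^2$. The rest follows from Theorems~\ref{thm:main} and~\ref{thm:sixty}.
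\end{proof}

\section{Lower bounds}\label{sec:lower}

All our lower bounds come from one family of sets. For positive integers $w,L_0,L_1$, let $U(w,L_0,L_1)$ consist of the integer points on three segments: the \emph{lower arm} $[0,L_0]\times\{0\}$, the \emph{upper arm} $[0,L_1]\times\{w\}$, and the segment $\{0\}\times[0,w]$. Its unit disk graph is connected. From here on, $r$ denotes an arbitrary range.

For an edge $e$ between two of these points, define $\theta(e)\in[0,\pi]$ as follows. If $e$ is not horizontal, $\theta(e)\in(0,\pi)$ is the angle from the positive $x$-direction to the line of $e$. If $e$ is horizontal, it lies in one of the arms. We set $\theta(e)=\pi$ on the lower arm and $\theta(e)=0$ on the upper arm.

\begin{lemma}\label{lem:nowrap}
Let $\alpha\le1/2$, and consider an SCG of angle $\alpha$ and range $r<w/\alpha$ on $U(w,L_0,L_1)$. If two edges $e,e'$ share an endpoint, then $|\theta(e)-\theta(e')|\le\alpha$.
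\end{lemma}

\begin{proof}
The edges make an angle of at most $\alpha$ at their common endpoint $v$. So if the claim fails, then, up to renaming, $\theta(e)=\pi-\gamma$ and $\theta(e')=\gamma'$ with $\gamma+\gamma'\le\alpha$. In this case both edges leave $v$ to the left, or both leave it to the right.

If they leave to the left, then $v$ lies on an arm. But all edges going left from the lower arm have $\theta>\pi/2$, and all edges going left from the upper arm have $\theta<\pi/2$, a contradiction. If they leave to the right, then $e$ ends on the lower arm and $e'$ on the upper arm. Hence $w=|e|\sin\gamma+|e'|\sin\gamma'\le\alpha r$, again a contradiction.
\end{proof}

\subsection{Range and diameter}

\begin{theorem}\label{thm:lowrange}
Let $0<\alpha\le1/2$, let $w$ be the largest integer smaller than $\cot\alpha$, and put $R=w/\alpha$, so that $R=(1-o(1))/\alpha^2$ as $\alpha\to0$.
\begin{itemize}
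\item[(i)] There are sets of arbitrarily large diameter, with connected unit disk graph, on which every SCG of angle $\alpha$ and range less than $R$ is disconnected.
\item[(ii)] There is a set of diameter at least $R-1$, with connected unit disk graph, on which every SCG of angle $\alpha$ is disconnected, whatever the range.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $U(w,L,L)$ for any $L\ge1$, and suppose that an SCG of range less than $R$ is connected. A non-vertical edge has horizontal extent at least $1$ and vertical extent at most $w<\cot\alpha$. It therefore satisfies $|\theta(e)-\pi/2|>\alpha$. By Lemma~\ref{lem:nowrap} and connectivity, the sign of $\theta(e)-\pi/2$ (negative, zero or positive) is the same for all edges. The edges at $(L,0)$ have $\theta\ge\pi/2$, and those at $(L,w)$ have $\theta\le\pi/2$. So all edges are vertical, which contradicts connectivity.

(ii) The diameter $\sqrt{L^2+w^2}$ is less than $R$ for $L=1$. Take the largest $L$ for which it is less than $R$, and apply (i).
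\end{proof}

\subsection{Hop ratio}

\begin{theorem}\label{thm:lowhop}
Let $0<\alpha\le1/2$ and $r\ge1/\alpha^2$. There are sets of arbitrarily large diameter, with connected unit disk graph, on which every connected SCG of angle $\alpha$ and range $r$ has hop ratio greater than $1/(2800\,\alpha^3r)$. In particular, range $O(1/\alpha^2)$ forces hop ratio $\Omega(1/\alpha)$.
\end{theorem}

The idea is that $\theta$ must change from $\pi$ to $0$ along the set, so it crosses $\pi/4$ an odd number of times. If the hop ratio is small, however, the edges of the SCG match these crossings in pairs.

\begin{proof}
Put $w=\lfloor\alpha r\rfloor+1$, take any integer $L>(2+1/\alpha)r$, and let $P=U(w,L+\lceil r\rceil+1,L)$. Suppose that a connected SCG $G$ has hop ratio at most $t$, where $1\le t\le1/(2800\alpha^3r)$. Then $t\le1/\alpha$, and Lemma~\ref{lem:nowrap} applies. Put $\varepsilon=14t\alpha^2w$. Since $1/\alpha\le w\le2\alpha r$, we have
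\[
14t\alpha\le\varepsilon\le1/100 .
\]
Choose a neighbor $f(p)$ in $G$ for each $p\in P$, and let $\theta(p)$ be the value of $\theta$ on the edge $pf(p)$. By Lemma~\ref{lem:nowrap}, $\theta(p)$ and $\theta(q)$ differ by at most $(j+1)\alpha$ if $p,q$ are $j$ hops apart.

We view $P$ as two paths with unit steps, called \emph{sides}, both starting at the corner $(0,w)$. Side $X$ descends to $(0,0)$ and then follows the lower arm. Side $Y$ is the upper arm. For $p,q$ on the same side, $[p,q]$ denotes the subpath between them.

\medskip\noindent\textbf{The ends of the sides.}
Consider a point of the lower arm with abscissa greater than $r$. A non-horizontal edge at this point goes to the upper arm, so it makes an angle of at least $\arcsin(w/r)>\alpha$ with the horizontal. Hence either all edges at the point are horizontal, or none is.

The last point of $X$ is out of range of the upper arm, so it has only horizontal edges. Suppose that a point of the lower arm with abscissa greater than $(t+1)r$ has only horizontal edges. A path of at most $t$ edges from it stays at abscissas greater than $r$, and so remains on the lower arm. Thus the next point to the left also has only horizontal edges. By induction, this holds for all points of the lower arm with abscissa greater than $(t+1)r$. Consequently $(L,w)$ has no neighbor on the lower arm.

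We conclude that $\theta=\pi$ at the end of $X$ and $\theta=0$ at the end of $Y$. At the corner, $\theta=0$ or $\theta\ge\pi/2$.

\medskip\noindent\textbf{A metric.}
For $p,q\in P$, let $\rho(p,q)$ be the minimum, over all walks in $G$ from $p$ to $q$, of the difference between the largest and the smallest value of $\theta$ at the vertices of the walk. Then $\rho$ satisfies the triangle inequality, and $|\theta(p)-\theta(q)|\le\rho(p,q)$. Points that are at most $t$ hops apart, and in particular consecutive points of a side, satisfy $\rho\le2t\alpha\le\varepsilon$.

Call an edge \emph{diagonal} if $\theta(e)\in[\pi/8,3\pi/8]$. A diagonal edge avoids the corner and has one endpoint on each side. If one endpoint is fixed and the edge rotates within this interval, the other endpoint moves along its side at speed at most $7w$. Indeed, the speed is at most $w/\sin^2\theta$ on the arms and at most $w/(\sin\theta\cos\theta)$ on the vertical segment. So if two diagonal edges of $G$ share an endpoint, their other endpoints $y_1,y_2$ are at most $7\alpha w$ steps apart on one side. It follows that $\rho(y_1,q)\le7\alpha w\cdot2t\alpha=\varepsilon$ for all $q\in[y_1,y_2]$.

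A walk in $G$ whose vertices all satisfy $|\theta-\pi/4|\le0.3$ uses only diagonal edges, so it alternates between the sides. If its ends $y,y'$ are on the same side, then the subpaths $[y_1,y_2]$, for $y_1,y_2$ two apart on the walk, cover $[y,y']$. So every $q\in[y,y']$ is within $\rho$-distance $\varepsilon$ of a vertex of the walk. We record two consequences. Call a point \emph{tame} if $|\theta-\pi/4|\le0.2$.

\begin{itemize}
\item[(a)] If $p,p'$ are on the same side, $p$ is tame, and $\rho(p,p')\le3\varepsilon$, then $|\theta(q)-\theta(p)|\le4\varepsilon$ for all $q\in[p,p']$.
\item[(b)] Suppose that all points of $[p,p']$ are tame, and let $y,y'$ be neighbors in $G$ of $p,p'$, respectively. Then each $q\in[y,y']$ satisfies $\rho(q,x)\le2\varepsilon$ for some $x\in[p,p']$.
\end{itemize}
For (a), use a walk that attains $\rho(p,p')$. For (b), walk from $y$ to $p$, then through the consecutive points of $[p,p']$ with at most $t$ hops between each two, and then to $y'$. Every vertex of this walk is within $\rho$-distance $\varepsilon$ of a point of $[p,p']$.

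\medskip\noindent\textbf{Parity.}
A \emph{crossing} is a pair of consecutive points of a side, exactly one of which has $\theta<\pi/4$. Both of its points have $|\theta-\pi/4|\le\varepsilon$. A \emph{block} is a maximal run of points of $X$ with $|\theta-\pi/4|<0.1$, together with the point before it and the point after it. These two points exist, by the values of $\theta$ at the ends of $X$. All points of a block are tame, and each crossing of $X$ lies in exactly one block.

Let $[u,v]$ be a block. The points $f(u),f(v)$ lie on $Y$, and their values of $\theta$ are within $\varepsilon$ of $\theta(u),\theta(v)$, respectively. So they belong to no crossing, and the numbers of crossings in $[u,v]$ and in $[f(u),f(v)]$ have the same parity.

Now let $q$ be a point of a crossing of $Y$, and put $p=f(q)$. Then $p\in X$ and $|\theta(p)-\pi/4|\le2\varepsilon$, so $p$ lies in exactly one block. We claim that, for every block $[u,v]$,
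\[
q\in[f(u),f(v)]\iff p\in[u,v].
\]

Suppose that $q\in[f(u),f(v)]$. By (b), $\rho(q,x)\le2\varepsilon$ for some $x\in[u,v]$, and so $\rho(p,x)\le3\varepsilon$. By (a), $|\theta-\pi/4|\le6\varepsilon<0.1$ throughout $[p,x]$. Hence $p$ lies in the same block as $x$.

Conversely, suppose that $p\in[u,v]$ but $q\notin[f(u),f(v)]$. Exchanging $u$ and $v$ if necessary, we have $f(u)\in[q,f(v)]$. Apply (b) to $[p,v]$, with the neighbors $q$ and $f(v)$. We get $x\in[p,v]$ with $\rho(f(u),x)\le2\varepsilon$, and so $\rho(u,x)\le3\varepsilon$. Since $p\in[u,x]$, (a) gives $|\theta(u)-\theta(p)|\le4\varepsilon$. Thus $|\theta(u)-\pi/4|\le6\varepsilon<0.1$, which is false for an end of a block. This proves the claim.

Each crossing of $Y$ therefore lies in $[f(u),f(v)]$ for exactly one block $[u,v]$. Summing over the blocks, the numbers of crossings of $X$ and of $Y$ have the same parity. But the two sides start at the same point, and $X$ ends with $\theta=\pi$ while $Y$ ends with $\theta=0$. This contradiction proves the theorem.
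\end{proof}

\paragraph{Remark.}
Theorems~\ref{thm:lowrange} and~\ref{thm:lowhop} show that the diameter, the range and the hop ratio in Theorem~\ref{thm:main} have the right order of magnitude. They leave open how much a longer range can help. By Theorem~\ref{thm:lowhop}, a hop ratio independent of $\alpha$ requires range $\Omega(1/\alpha^3)$, and we do not know whether any range depending only on $\alpha$ achieves it. We also leave open whether the orientation and power assignment problem of~\cite{AKM} has a constant-factor approximation for $\pi/3\le\alpha<\pi/2$.

\end{document}
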